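# Oriented Percolation of Gaussian Free Field Level Sets Dies Out at Criticality in Dimensions Five and Higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study oriented percolation on the level sets of stationary Gaussian fields on $\mathbb Z^D$. For a class of positively correlated fields whose covariance may decay as slowly as $|z|^{-\alpha}$, with any $\alpha>2$, we prove that the survival probability is a continuous function of the level. In particular, there is no infinite open path at the critical level. Correlations need not be summable, and no perturbative or mean-field assumption is made. The class contains the massless Gaussian free field for $D\ge5$ and the membrane model for $D\ge7$. We also show that survival persists in a two-dimensional slab at a slightly higher level.

*2020 Mathematics Subject Classification:* Primary 60K35; Secondary 82B43, 60G15.

## 1 Introduction

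Oriented percolation is the discrete-time form of the contact process. One coordinate is read as time, and an infection travels along open paths that advance in time. In the independent setting the process dies out at its critical point. Bezuidenhout and Grimmett [4] proved this for the contact process, and Grimmett and Hiemer [12] treated directed percolation. The proof repeatedly restarts the process from a fully infected box. It relies on the future being independent of the way in which that box was found.

This independence is lost in a random environment. The theorem has been recovered for environments that forget their initial state exponentially fast, by Steif and Warfheimer [21] and by Seiler and Sturm [20]. Reitmeier and Seiler [17] extended the block construction to monotone finite-state environments on vertices and edges, and used it to prove a shape theorem. These arguments restart the infection in the state of the environment that is least favourable to it. Long-range infections driven by independent clocks are treated in [3]. None of these results covers an environment with long memory.

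The standard such environment is the massless Gaussian free field on $\mathbb Z^D$. Its covariance decays like $|z|^{2-D}$ and is not summable in any dimension. Its level sets have a non-trivial percolation transition [5, 18], which is sharp [7]; see [14] for other strongly correlated fields. Directed paths in Gaussian excursion sets appear in [10]. Absence of percolation at criticality is now known for unoriented Bernoulli percolation in every dimension [11, 13, 23], and for a broad class of dependent planar models [1]. For the discrete free field on $\mathbb Z^D$ we know of no corresponding result in the literature, for either unoriented or oriented paths.

In this article we settle the oriented problem for all $D\ge5$. This is a special case of Theorem 3.1, which covers a class of fields with polynomially decaying correlations. The dimensions $D=3,4$ and the unoriented problem are not covered.

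There are two obstacles. The first is that a restart point is selected using the past, which is correlated with the future on all scales. Restarting from a worst-case environment, as in [17, 21], is not directly possible, since an unbounded field has no worst state. We show instead that most points of *every* path admit a common lower bound on the influence of the past, and that this bound is summable in time. This gives the restart estimate in Proposition 6.1.

The second obstacle is that the method of [4] does not control the shape of its space-time boxes, while tall and thin boxes standing side by side are strongly correlated. We therefore first prove, without changing the level, that a surviving infection travels distance $L$ in time $L^{1+o(1)}$. This is Proposition 6.2.

## 2 The Model

Let $d\ge1$ and $D=d+1$. We write points of $\mathbb Z^D$ as $z=(x,t)$, with position $x=x(z)\in\mathbb Z^d$ and time $t=t(z)\in\mathbb Z$. The maximum norm is denoted by $|\cdot|$, and $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$.

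A *path of length $k$* is a sequence $z_0,\dots,z_k$ with
$$t(z_{i+1})=t(z_i)+1,\qquad \|x(z_{i+1})-x(z_i)\|_1\le1 .$$
It is *$h$-open* for a function $\varphi:\mathbb Z^D\to\mathbb R$ if $\varphi(z_i)\ge h$ for all $i\ge1$. The starting point is not tested, so a concatenation of open paths is open.

**Assumption 2.1.** The field is $\phi=\zeta+\psi$, where $\zeta$ and $\psi$ are independent and the following hold.

(i) The variables $\zeta(z)$ are i.i.d. centred Gaussian with variance $\sigma^2>0$.

(ii) The field $\psi$ is a moving average
$$\psi(z)=\sum_{w\in\mathbb Z^D}\langle q(w),W(z-w)\rangle ,$$
where the $W(z)$ are independent sequences of i.i.d. standard Gaussians. The kernel $q:\mathbb Z^D\to\ell^2$ is square summable and vanishes for $t(w)<0$. For some $\alpha>2$ and $C<\infty$,
$$\sum_{|w|>R}\|q(w)\|^2\le CR^{-\alpha}\qquad\text{for all }R\ge1 .$$

(iii) The covariance of $\phi$ is non-negative, and is invariant under permutations and reflections of the $d$ spatial coordinates.

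**Remark 2.2.** Suppose that $\psi$ is a sum of independent moving averages indexed by $j\ge0$, and that the $j$-th has range at most $C2^j$ and variance at most $C2^{-\alpha j}$. Translating the $j$-th kernel in time by $\lceil C2^j\rceil$ does not change the law of $\psi$. Hence $\psi$ has a representation as in (ii).

We define the *survival probability* and the *critical level* by
$$\theta(h)=\mathbb P(\text{an infinite $h$-open path for $\phi$ starts at }0),\qquad h_c=\sup\{h:\theta(h)>0\}.$$
Let $\theta_M(h)$ be the same probability when the path has to stay in the slab $\{|x_j|\le M\text{ for }2\le j\le d\}$.

## 3 Main Results

### 3.1 Continuity of the phase transition

**Theorem 3.1.** *Under Assumption 2.1, the critical level is finite and $\theta$ is continuous on $\mathbb R$. In particular, $\theta(h_c)=0$.*

The main step is the following stability property.

**Theorem 3.2.** *Under Assumption 2.1, for every $h\in\mathbb R$ and $\varepsilon>0$ there are $\delta>0$ and $M<\infty$ such that*
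$$\theta_M(h+\delta)\ge\theta(h)-\varepsilon .$$

### 3.2 Application to examples

Let $g$ be the Green function of simple random walk on $\mathbb Z^D$. The *Gaussian free field* is the centred Gaussian field with covariance $g$. The *membrane model* has covariance $g*g$.

**Corollary 3.3.** *Theorems 3.1 and 3.2 hold for the Gaussian free field if $D\ge5$, and for the membrane model if $D\ge7$.*

Every exponent $\alpha>2$ also occurs. In Remark 2.2, let the $j$-th summand be $2^{-j(\alpha+D)/2}$ times the sum of a white noise over the cube of radius $2^j$. Then Assumption 2.1 holds and the covariance is comparable to $(1+|z|)^{-\alpha}$. It is not summable for $\alpha\le D$.

### 3.3 Discussion and open cases

The part of the field at time $s+t$ that can be predicted from the past before time $s$ has size at most of order $t^{-\alpha/2}$. An oriented path meets one site at each time. The condition $\alpha>2$ makes these errors summable along the path. The free field has $\alpha=D-2$, so this argument fails logarithmically for $D=4$ and polynomially for $D=3$. We expect $\theta(h_c)=0$ in both cases but do not prove it.

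**Outline of the article.** Section 4 verifies Assumption 2.1 for the fields in Corollary 3.3. Section 5 collects estimates on sparse sets and on small perturbations of the field. Section 6 contains the restart estimate and the bound on the speed. Section 7 gives the block construction and proves both theorems.

## 4 Construction of the Free Field

We need a decomposition into independent moving averages of finite range, together with an i.i.d. part. Decompositions of this type are due to Bauerschmidt [2] and Schweiger [19]. We give a short version of their polynomial construction.

*Proof of Corollary 3.3, given the theorems.* Both covariances are non-negative and have the lattice symmetries, so (iii) holds. For $k\in[-\pi,\pi]^D$ put
$$\lambda=\lambda(k)=\frac1D\sum_{i=1}^D\sin^2(k_i/2)\in[0,1].$$
The free field has spectral density $1/(2\lambda)$, and $\lambda(k)\ge c|k|^2$. Write $\lambda=\sin^2\vartheta$ and set
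$$F_j=\prod_{i<j}\cos^2(2^i\vartheta)=\frac{\sin^2(2^j\vartheta)}{4^j\lambda},\qquad g_j=\frac{F_j^D-F_{j+1}^D}{2\lambda},\qquad j\ge0 .$$
Each $F_j$ is a polynomial in $\lambda$ of degree $2^j-1$, with $F_j(0)=1$ and $0\le F_{j+1}\le F_j\le\min\{1,4^{-j}/\lambda\}$. Hence $g_j$ is a polynomial of degree at most $D2^{j+1}$, it is non-negative on $[0,1]$, and $\sum_jg_j=1/(2\lambda)$ on $(0,1]$. Moreover, $g_0\ge1/2$.

Since $1-\cos^{2D}y\le D\sin^2y$, we have $g_j\le D4^jF_j^{D+1}$. Therefore
$$\int g_j(\lambda(k))\,dk\le C2^{-j(D-2)} .\tag{4.1}$$

We use the Markov–Lukács theorem [22, Theorem 1.21.1]. It states that a real polynomial of degree $n$ which is non-negative on $[0,1]$ equals $A^2+\lambda(1-\lambda)B^2$ if $n$ is even, and $\lambda A^2+(1-\lambda)B^2$ if $n$ is odd. Here $A$ and $B$ are real polynomials of degree at most $n/2$.

The functions $\lambda$ and $1-\lambda$ are the squared norms of the vectors $(4D)^{-1/2}(1\mp e^{\mathrm ik_i})_{i\le D}$. Their product is the squared norm of the tensor product of these vectors. Thus every such polynomial is the spectral density of a vector-valued moving average of range at most $n/2+2$.

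Apply this to $g_0-1/2$ and to $g_1,g_2,\dots$, using independent noises. By (4.1) and Remark 2.2, Assumption 2.1 holds with $\sigma^2=1/2$ and $\alpha=D-2$.

For the membrane model, put $S_j=g_0+\dots+g_j\le C4^j$ and $S_{-1}=0$. Its spectral density is $\sum_j(S_j^2-S_{j-1}^2)$. The $j$-th term is a non-negative polynomial of degree at most $C2^j$ and is bounded by $C4^jg_j$. The term with $j=0$ is at least $1/4$. The same argument gives $\alpha=D-4$. ∎

## 5 Basic Properties

From now on we work under Assumption 2.1. We fix a level $h$, omit it from the term "$h$-open", and choose exponents
$$1<\kappa<\gamma<\min\{2,\alpha/2\}.$$
Unless stated otherwise, constants $c,C$ depend only on the field, $h$, $\kappa$ and $\gamma$.

Let $\mathcal F_s=\sigma(\zeta(z),W(z):t(z)\le s)$. Then $\phi(z)$ is $\mathcal F_{t(z)}$-measurable. A random set $\mathcal E\subset\mathbb Z^D$ is *adapted* if $\{z\in\mathcal E\}\in\mathcal F_{t(z)}$ for all $z$.

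Define $\psi_0$ by restricting $q$ to $\{|w|\le1\}$, and $\psi_j$ for $j\ge1$ by restricting $q$ to $\{2^{j-1}<|w|\le2^j\}$. Then $\psi=\sum_j\psi_j$ and $\operatorname{Var}\psi_j(z)\le C2^{-\alpha j}$. For $J\in\mathbb N$ we introduce the truncated and lowered field
$$\phi_J=\zeta+\sum_{j\le J}\psi_j-2\cdot2^{-\gamma J},$$
and we set $\phi_\infty=\phi$. Since $\gamma>1$,
$$|\psi_j(z)|\le2^{-\gamma j}\ \text{ for all }j>J\quad\Longrightarrow\quad\phi(z)\ge\phi_J(z)+2^{-\gamma J}.\tag{5.1}$$

### 5.1 Sparse sets

The first lemma is a multi-scale bound of greedy lattice animal type, cf. [6]. Subsets of $\mathbb Z^r$ are called connected with respect to adjacency in the maximum norm.

**Lemma 5.1.** *For all integers $r,A\ge1$ there are constants $b,C,\eta_0>0$ with the following property. Let $\eta\le\eta_0$, and let $X_0,X_1,\dots$ be random subsets of $\mathbb Z^r$ such that*
$$\mathbb P(S\subset X_j)\le(\eta2^{-bj})^{|S|}\tag{5.2}$$
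*for every $j$ and every finite set $S$ whose points are at mutual distance greater than $10\cdot2^j$. Then, for every $m\ge1$,*
$$\mathbb P\Big(\exists\text{ connected }\Gamma\ni0:\ |\Gamma|=m,\ \big|\Gamma\cap\textstyle\bigcup_jX_j\big|\ge m/4\Big)\le C\eta\,m^{-A}.$$

No independence between different $j$ is assumed.

*Proof.* On the event in question, $|\Gamma\cap X_j|\ge m2^{-j-3}$ for some $j$. A greedy selection gives
$$k=k_j=\big\lceil m2^{-j-3}(21\cdot2^j)^{-r}\big\rceil$$
points of $\Gamma\cap X_j$ at mutual distance greater than $10\cdot2^j$. Order them as $v_1,\dots,v_k$ along a depth-first tour of a spanning tree of $\Gamma$ that starts at $v_0=0$. Then $\sum_i|v_i-v_{i-1}|\le2m$. The number of such sequences is at most
$$\Big(e\sum_{v\in\mathbb Z^r}e^{-k|v|/(2m)}\Big)^k\le\big(C(m/k)^r\big)^k\le\big(C2^{jr(r+1)}\big)^k .$$

Take $b=(r+1)(r+A)+1$. The contribution of $j$ is then at most $y_j^{k_j}$, where $y_j=C\eta2^{-j(r+1)A-j}$. For small $\eta_0$ we have $y_j\le1/2$, and so
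$$y_j^{k_j}\le2y_j2^{-k_j}\le Cy_jk_j^{-A}\le C\eta2^{-j}m^{-A}.$$
Summing over $j$ proves the claim. ∎

**Corollary 5.2.** *Suppose that sets $X_j\subset\mathbb N_0^2$ satisfy the hypothesis of Lemma 5.1 with $r=A=2$. Then, with probability at least $1-C\eta$, an infinite up-right lattice path starts at $0$ and avoids $\bigcup_jX_j$.*

*Proof.* This is the usual contour argument, cf. [8]. Call the sites of $\bigcup_jX_j$ bad. Let $\mathcal C$ be the set of endpoints of up-right paths from $0$ on which no site, except possibly the last, is bad. If $\mathcal C$ is infinite, the required path exists.

Otherwise, consider the outer boundary of the union of the unit squares centred at the sites of $\mathcal C$, and let $\ell$ be its number of edges. The sites of $\mathcal C$ just inside these edges form a connected set $\Gamma\ni0$ with $|\Gamma|\le\ell$. Half of the edges face up or right, and the site inside each of them is bad. So $\Gamma$ contains at least $\ell/4\ge|\Gamma|/4$ bad sites. Now sum the bound of Lemma 5.1 over $m$. ∎

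### 5.2 Regular points

As in conditional decoupling inequalities [16], we split the field into a part determined by the past and an independent remainder. For $t(w)>s$ let
$$H_{j,s}(w)=\mathbb E[\psi_j(w)\mid\mathcal F_s].$$
This is the part of the sum defining $\psi_j(w)$ that uses noise at times up to $s$. It has variance at most $C2^{-\alpha j}$, and it vanishes if $t(w)-s>2^j$.

Given a constant $K$, call $z$ *irregular at scale $j$* if
$$|H_{j,t(z)}(w)|>K2^{-\gamma j}\quad\text{for some $w$ with }t(w)>t(z)\text{ and }|w-z|\le2^j .$$
For $J\in\mathbb N\cup\{\infty\}$, call $z$ *$J$-regular* if it is not irregular at any scale $j\le J$. This event belongs to $\mathcal F_{t(z)}$, and depends only on $W$ within distance $2^{J+1}$ of $z$. A path is *$J$-rough* if at least a quarter of its points are not $J$-regular.

**Lemma 5.3.** *The constant $K$ can be chosen such that, for all $J$, $m$ and $z$,*
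$$\mathbb P(\text{a $J$-rough path with $m$ points starts at }z)\le Cm^{-D-2}.$$

*Proof.* Let $X_j$ be the set of points that are irregular at scale $j$. The Gaussian tail bound gives
$$\mathbb P(z\in X_j)\le C2^{jD}\exp\big(-cK^22^{j(\alpha-2\gamma)}\big).$$
These events are independent for points at mutual distance greater than $2^{j+2}$. Since $\alpha>2\gamma$, condition (5.2) holds for large $K$. Apply Lemma 5.1 with $r=D$ and $A=D+2$. ∎

We fix this $K$. Given $J$ and an integer $N$, we call a set *rich* if it contains $J$-regular points at $N$ or more different times. We will often use the following observation.

> **(R)** Let $m\ge4N$. A set is rich if it contains at least half of the points of a path that has $m$ points and is not $J$-rough.

### 5.3 Lowering the field along a path

Let $\mathsf C=\{(x,t):\|x\|_1\le t\}$ be the forward cone of the origin.

**Lemma 5.4.** *Let $\psi'$ be a copy of $\psi$ and let $V$ be a centred Gaussian field, with $(\psi',V)$ independent of $\zeta$. Let $a_t\ge0$ satisfy $\operatorname{Var}V(w)\le a_{t(w)}^2$ for $w\in\mathsf C$ with $t(w)\ge1$. Put*
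$$\phi'=\zeta+\psi',\qquad\underline\phi(w)=\phi'(w)-|V(w)|-a_{t(w)} .$$
*Let $\Pi$ be a finite set of paths in $\mathsf C$ that start at time $t_0\ge0$ and end by time $t_1$. Then the probability that some path of $\Pi$ is open for $\phi'$, but none is open for $\underline\phi$, is at most*
$$C\sum_{t_0<t\le t_1}a_t\log(t+1).$$

*Proof.* Condition on $\psi'$, on $V$ and on the set $\{w:\phi'(w)\ge h\}$. Take the first path of $\Pi$, in a fixed order, that is open for $\phi'$. At each tested point $w$ of this path, $\zeta(w)$ is a Gaussian conditioned to be at least $h-\psi'(w)$. The bound on Mills' ratio gives
$$\mathbb P(\zeta(w)<y+a\mid\zeta(w)\ge y)\le Ca(1+|y|)\qquad(y\in\mathbb R,\ a\ge0).$$
The path has one point at each time. The probability in the lemma is therefore at most
$$C\sum_{t_0<t\le t_1}\mathbb E\max_{w\in\mathsf C,\ t(w)=t}\big(|V(w)|+a_t\big)\big(1+|h|+|\psi'(w)|\big).$$
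Each maximum is over at most $(2t+1)^d$ points. The maximum of the squares of $k$ standard Gaussians has mean at most $C\log(2k)$, whatever their correlations. The Cauchy–Schwarz inequality finishes the proof. ∎

### 5.4 Seeds and positive association

Let $\pi_n$ be the probability that no infinite open path for $\phi$ starts in $\Lambda_n\times\{0\}$. The field is a factor of i.i.d. variables and hence ergodic under spatial shifts. Therefore
$$\theta(h)>0\quad\Longrightarrow\quad\pi_n\downarrow0 .\tag{5.3}$$

An *$n$-family* is a finite set $\Pi$ of paths starting in $\Lambda_n\times\{0\}$. Its *failure probability* is
$$f(\Pi)=\mathbb P(\text{no path of $\Pi$ is open for }\phi).$$
Pitt's theorem [15] states that a Gaussian vector with non-negative covariances is positively associated. Consequently,
$$f(\Pi_1)\cdots f(\Pi_k)\le f(\Pi_1\cup\dots\cup\Pi_k).\tag{5.4}$$
If the $\Pi_i$ are images of one another under the symmetries in Assumption 2.1(iii), this gives the square-root trick $f(\Pi_1)\le f(\bigcup_i\Pi_i)^{1/k}$.

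## 6 Restarting Procedure

### 6.1 The restart estimate

For an integer $u\ge dn$ let $\Delta=\{w\in\mathsf C:1\le t(w)\le u\}$. Every point of $\Lambda_n\times\{u\}$ can be reached from $0$ by a path through $\Delta$.

Given $J$ and an $n$-family $\Pi_z$, we say that $z$ *succeeds* if both of the following hold:

- $\phi_J\ge h$ on $z+\Delta$;
- some path of $\Pi_z$, translated by $z+(0,u)$, is open for $\phi_J$.

In that case $z$ is joined to every point of the translated path by an open path for $\phi_J$.

**Proposition 6.1.** *For all $\varepsilon>0$ and $n\ge1$ there are integers $u\ge dn$, $N$ and $J_0$ such that the following holds for every $J\in[J_0,\infty]$ and $s\in\mathbb Z$. Let $\mathcal R\subset\mathbb Z^D$ be deterministic, and let $\mathcal E\subset\mathcal R\cap\{t\ge s\}$ be adapted. For each $z\in\mathcal R$, let $\Pi_z$ be a deterministic $n$-family of paths of length at most $2^{\kappa(J+1)}$. Then, almost surely,*
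$$\mathbb P\big(\mathcal E\text{ is rich and no }z\in\mathcal E\text{ succeeds}\ \big|\ \mathcal F_s\big)\le\sup_{z\in\mathcal R}f(\Pi_z)+\varepsilon .$$

*Proof.* **Step 1: a worst-case field at a regular point.** Fix $z$ and translate so that $z=0$. Let $W'$ agree with $W$ at positive times and be an independent copy of $W$ at all other times. Define $\psi'$, $\psi_j'$ and $H'_{j,0}$ from $W'$, and put $\phi'=\zeta+\psi'$. At positive times we have $\psi_j=\psi_j'-H'_{j,0}+H_{j,0}$, and hence
$$\phi_J=\phi'+\sum_{j\le J}H_{j,0}-V-2\cdot2^{-\gamma J},\qquad V=\sum_{j\le J}H'_{j,0}+\sum_{j>J}\psi'_j .$$

Let $w\in\mathsf C$ have time $t\ge1$. Only scales with $2^j\ge t$ contribute to the sums involving $H$ and $H'$, and at those scales $|w|\le2^j$. If $0$ is $J$-regular, it follows that
$$\Big|\sum_{j\le J}H_{j,0}(w)\Big|\le2Kt^{-\gamma}.$$
The standard deviation of $V(w)$ is at most $C(t^{-\gamma}+2^{-\gamma J})$. Take $a_t=C(t^{-\gamma}+2^{-\gamma J})$ with $C$ large, and define $\underline\phi$ as in Lemma 5.4. We have shown that
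$$0\text{ is $J$-regular}\quad\Longrightarrow\quad\phi_J\ge\underline\phi\ \text{ on }\mathsf C\setminus\{0\}.\tag{6.1}$$
On $\mathsf C\setminus\{0\}$ the field $\underline\phi$ is independent of $\mathcal F_0$.

**Step 2: success of an armed point.** The paths of $(0,u)+\Pi_z$ lie in $\mathsf C$. By Lemma 5.4, the probability that none of them is open for $\underline\phi$ is at most
$$f(\Pi_z)+C\sum_{t>u}t^{-\gamma}\log(t+1)+C2^{-\gamma J}2^{\kappa(J+1)}\log\big(u+2^{\kappa(J+1)}+1\big).$$
The last term is absent if $J=\infty$. Since $\gamma>\kappa>1$, we can choose first $u$ and then $J_0$ so that this bound is at most $f(\Pi_z)+\varepsilon/2$.

Next choose $M_0$, independent of $J$, such that
$$\mathbb P\Big(\min_\Delta(\underline\phi-\zeta)<h-M_0\Big)\le\varepsilon/4 .$$
Call $z$ *armed* if $\zeta\ge M_0$ on $z+\Delta$. This event is independent of $\mathcal F_{t(z)}$ and has a probability $\rho>0$ that does not depend on $z$ or $J$.

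The two events just estimated depend only on $W'$ and on $\zeta$ at times greater than $u$. They are therefore jointly independent of $\mathcal F_0$ and of the arming of $0$. If neither occurs, and $0$ is armed and $J$-regular, then $0$ succeeds by (6.1). Translating back, on the event that $z$ is $J$-regular we have
$$\mathbb P\big(z\text{ is armed and does not succeed}\ \big|\ \mathcal F_{t(z)}\big)\le\rho\big(f(\Pi_z)+3\varepsilon/4\big).\tag{6.2}$$

**Step 3: finding an armed point.** Let $S_1$ be the first time at which $\mathcal E$ has a $J$-regular point. Let $S_{i+1}$ be the first such time that is at least $S_i+u$. If $S_i<\infty$, let $Z_i$ be the first such point at time $S_i$, in a fixed order.

The $S_i$ are stopping times. Given $\mathcal F_{S_i}$, the point $Z_i$ is armed with probability $\rho$, and the outcome is known by time $S_i+u$. If $\mathcal E$ is rich, at least $N/u$ of the $S_i$ are finite. Choose $N$ with $(1-\rho)^{N/u}\le\varepsilon/4$. Given $\mathcal F_s$, the probability that $\mathcal E$ is rich and no $Z_i$ is armed is then at most $\varepsilon/4$.

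Let $Z$ be the first armed point among the $Z_i$, if there is one. For each $z$ we can write
$$\{Z=z\}=A_z\cap\{z\text{ is armed}\},$$
where $A_z\in\mathcal F_{t(z)}$ and $z$ is $J$-regular on $A_z$. Since $\sum_z\rho\,\mathbb P(A_z\mid\mathcal F_s)\le1$, summing (6.2) gives
$$\mathbb P\big(Z\text{ exists and does not succeed}\ \big|\ \mathcal F_s\big)\le\sup_{z\in\mathcal R}f(\Pi_z)+3\varepsilon/4 .$$
Adding the two bounds proves the proposition. ∎

### 6.2 Almost linear spread

**Proposition 6.2.** *Suppose that $\theta(h)>0$, and let $\eta>0$. For every sufficiently large $n$ there is $L_0$ such that the following holds for all $L\ge L_0$. With probability at least $1-\eta$, some open path for $\phi$ of length at most $L^\kappa$ joins $\Lambda_n\times\{0\}$ to $\{x_1=L\}$.*

The proof chains about $1/\eta$ steps, and restores the success probability with about $\log(1/\eta)$ attempts. The distance then grows almost as fast as the time.

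*Proof.* Put
$$a=\lfloor1/(4\eta)\rfloor,\qquad R=\lceil\log_2(4/\eta)\rceil,\qquad a'=4aR+1 .$$
We may assume that $\eta$ is so small that $a\ge2$ and $\log a'/\log a<\kappa$. By (5.3), all large $n$ satisfy
$$(R+1)\sqrt{\pi_{n-1}}\le\eta/4 .\tag{6.3}$$
Fix such an $n$. We use Proposition 6.1 with $J=\infty$ and $\varepsilon=\eta/8$, which provides $u$ and $N$.

For a finite interval $I$ of positive integers, let $\Pi(\ell,I)$ be the $n$-family of paths of length $\max I$ that satisfy $x_1\ge\ell$ at no fewer than half of the times in $I$. Every infinite path spends at least half of $I$ in $\{x_1\ge0\}$ or at least half of $I$ in $\{x_1\le0\}$. The square-root trick gives
$$f(\Pi(0,I))\le\sqrt{\pi_n},\qquad f(\Pi(1,I))\le\sqrt{\pi_{n-1}},\tag{6.4}$$
where the second bound uses paths starting in $(\Lambda_{n-1}+e_1)\times\{0\}$.

Write $f(\ell,T)=f(\Pi(\ell,(T,2T]))$. We claim that there is $T_0$ such that, for all $T\ge T_0$ and $\ell\ge1$,
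$$f(\ell,T)\le\eta\quad\Longrightarrow\quad f(a\ell,a'T)\le\eta .\tag{6.5}$$

Assume that $T\ge\max\{u,4N\}$ and $f(\ell,T)\le\eta$. Let $\xi$ be the set of points reached from $\Lambda_n\times\{0\}$ by open paths for $\phi$. Put $t_r=4a(r-1)T$. For $1\le r\le R$ and $0\le i\le a$ define the adapted sets
$$\mathcal E_{r,i}=\{z\in\xi:\ x_1(z)\ge i\ell,\ \ t_r<t(z)\le t_r+(3i+1)T\}.$$

Use the family $\Pi(\ell,(T,2T])$ at all points of these sets. Let $G_r$ be the event that, for some $i<a$, the set $\mathcal E_{r,i}$ is rich and none of its points succeeds. Then $G_r\in\mathcal F_{t_{r+1}}$, and Proposition 6.1 gives
$$\mathbb P(G_r\mid\mathcal F_{t_r})\le a(\eta+\eta/8)\le1/2 .$$

We also consider the set
$$\mathcal E^*=\{z\in\xi:\ x_1(z)\ge a\ell,\ t(z)\le t_{R+1}\}.$$
At its points we use the families $\Pi(0,I_z)$, where $I_z=(a'T,2a'T]-t(z)-u$. This is an interval of positive integers, because $a'T-t_{R+1}=T\ge u$.

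We now discard four events.

1. For some $r\le R$, no path of $\Pi(0,(t_r,t_r+T])$ is open. By (6.4) this has probability at most $R\sqrt{\pi_n}$.
2. All of $G_1,\dots,G_R$ occur. This has probability at most $2^{-R}\le\eta/4$.
3. An $\infty$-rough path with $T$ points starts in $\Lambda_{n+a'T}\times[0,a'T]$. By Lemma 5.3 this has probability at most $C(n+a'T)^DT^{-D-2}$, which is at most $\eta/4$ if $T_0$ is large.
4. The set $\mathcal E^*$ is rich and none of its points succeeds. By Proposition 6.1 and (6.4) this has probability at most $\sqrt{\pi_n}+\eta/8$.

By (6.3), the total probability is at most $\eta$. Suppose that none of these events occurs, and choose $r$ for which $G_r$ fails. The set $\mathcal E_{r,0}$ is rich by (R).

If $\mathcal E_{r,i}$ is rich and $i<a$, then one of its points succeeds. At least half of the last $T$ points of the resulting path lie in $\mathcal E_{r,i+1}$, since $u+2T\le3T$. So $\mathcal E_{r,i+1}$ is rich by (R). By induction $\mathcal E_{r,a}\subset\mathcal E^*$ is rich, and hence a point of $\mathcal E^*$ succeeds. Concatenation produces an open path in $\Pi(a\ell,(a'T,2a'T])$. This proves (6.5).

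By (6.3) and (6.4) we have $f(1,T_0)\le\eta$. Therefore $f(a^k,(a')^kT_0)\le\eta$ for all $k\ge0$. Given $L>n$, choose $k$ with $a^{k-1}<L\le a^k$. With probability at least $1-\eta$, an open path reaches $\{x_1=L\}$ within time
$$2(a')^kT_0\le2T_0(aL)^{\log a'/\log a}.$$
This is at most $L^\kappa$ for large $L$. ∎

## 7 Continuity of the Survival Probability

### 7.1 A finite space-time condition

We follow the dichotomy of [4] between the top and the sides of a box, now with a bound on its height. For $L>n$ define the following $n$-families.

- $\mathrm{Top}(\ell)$ consists of the paths of length $\ell$ that stay in $\{|x|<L\}$.
- $\mathrm{Side}(\ell)$ consists of the paths of length at most $\ell$ that end at their first visit to $\{|x|=L\}$.

For $\varsigma\in\{-1,1\}^d$, let $\mathrm{Top}_\varsigma(\ell)$ consist of the paths in $\mathrm{Top}(\ell)$ whose endpoint satisfies $\varsigma_jx_j\ge0$ for all $j$. Let $\mathrm{Side}_{i,\varsigma}(\ell)$ consist of the paths in $\mathrm{Side}(\ell)$ whose endpoint satisfies these inequalities and also $\varsigma_ix_i=L$.

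**Lemma 7.1.** *Suppose that $\theta(h)>0$, and let $\varepsilon_1>0$. There is $n$ such that for every sufficiently large $L$ one can find an integer $T$ with $L-n\le T+1\le L^\kappa$ and*
$$f(\mathrm{Side}_{i,\varsigma}(T+1))\le\varepsilon_1,\qquad f(\mathrm{Top}_\varsigma(\ell))\le\varepsilon_1\qquad\text{for all }i,\ \varsigma\text{ and }\ell\le T .$$

*Proof.* We may assume that $\varepsilon_1<1$. Put $\eta=\varepsilon_1^{d2^d}$, and choose $n$ so large that Proposition 6.2 applies and $\pi_n\le\eta^2$. Let $T+1$ be the least integer with $f(\mathrm{Side}(T+1))\le\eta$. For large $L$, Proposition 6.2 gives $T+1\le L^\kappa$. We have $T+1\ge L-n$, since shorter paths cannot reach the side.

Every infinite path from $\Lambda_n\times\{0\}$ has an initial segment in $\mathrm{Top}(T)\cup\mathrm{Side}(T)$. By (5.4),
$$f(\mathrm{Top}(T))\,f(\mathrm{Side}(T))\le\pi_n\le\eta^2 .$$
The minimality of $T+1$ gives $f(\mathrm{Side}(T))>\eta$. Hence $f(\mathrm{Top}(\ell))\le f(\mathrm{Top}(T))\le\eta$ for $\ell\le T$. The square-root trick finishes the proof. ∎

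### 7.2 Block construction and proof of Theorem 3.2

There is nothing to prove if $\theta(h)=0$, so assume that $\theta(h)>0$.

**Parameters.** Choose $\eta>0$ so small that Corollary 5.2 applies with error $C\eta\le\varepsilon/2$. Put $k_*=25d$, and choose $\varepsilon_1>0$ with $4k_*\varepsilon_1\le\eta^2$. Take $n$ from Lemma 7.1. Then take $u$, $N$ and $J_0$ from Proposition 6.1, applied with $\varepsilon_1$ and $n$.

Finally let $L$ be large, and let $T$ be given by Lemma 7.1. Define
$$2^J\le L<2^{J+1},\qquad\delta=2^{-\gamma J},\qquad m=\lfloor L/k_*\rfloor,\qquad M=12L .$$
For large $L$ we have $J\ge J_0$, $m\ge4N$, $T\ge4m$ and $u+1\le\min\{T,L\}$. All paths in Lemma 7.1 have length at most $L^\kappa\le2^{\kappa(J+1)}$, as Proposition 6.1 requires. From now on, richness and success refer to this $J$.

**Steering.** We move from one block to the next in $k_*$ steps, numbered $k=0,\dots,k_*-1$. The first $5d$ are *side steps*, five for each spatial direction. The remaining $20d$ are *top steps*. Let $\nu_j(k)\le5$ be the number of side steps in direction $j$ among the first $k$ steps.

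Define deadlines $\tau_k$ and allowed delays $s_k$ by $\tau_0=s_0=m-1$ and
$$\begin{aligned}
\tau_{k+1}&=\tau_k+u+T+1,& s_{k+1}&=s_k+u+T+1&&\text{for a side step},\\
\tau_{k+1}&=\tau_k+u+m,& s_{k+1}&=\max\{m-1,\ s_k-T/2\}&&\text{for a top step}.
\end{aligned}$$
Since $s_{5d}\le m-1+10dT$, we have $s_{k_*}=m-1$. Put $\tau=\tau_{k_*}-\tau_0$. For large $L$ we have $L\le\tau\le CL^2$.

For a target $y\in\mathbb Z^d$ define the regions
$$\mathcal R_k=\big\{(x,t):\ |x_j-y_j|\le(6-\nu_j(k))L+km\text{ for all }j,\ \ \tau_k-s_k\le t\le\tau_k\big\}.$$
For $z\in\mathcal R_k$, let $\varsigma_j=1$ if $x_j(z)\le y_j$, and $\varsigma_j=-1$ otherwise. We choose
$$\Pi_z=\begin{cases}\mathrm{Side}_{i,\varsigma}(T+1)&\text{for a side step in direction }i,\\[2pt] \mathrm{Top}_\varsigma\big(\min\{T,\ \tau_k-t(z)+m\}\big)&\text{for a top step}.\end{cases}$$
In both cases $f(\Pi_z)\le\varepsilon_1$, and every path of $\Pi_z$ has at least $m$ points. We claim the following.

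> **(S)** For $z\in\mathcal R_k$, the last $m$ points of every path in $z+(0,u)+\Pi_z$ lie in $\mathcal R_{k+1}$.

To check the positions, let $p_j=|x_j(z)-y_j|$. In coordinate $j$, the endpoint is displaced towards $y_j$ by an amount in $[0,L]$. Its distance from $y_j$ is therefore at most $\max\{p_j,L\}$. For a side step in direction $i$, its distance from $y_i$ is $|p_i-L|\le\max\{p_i-L,L\}$. The last $m$ points are within distance $m$ of the endpoint, which gives the spatial constraints of $\mathcal R_{k+1}$.

For a side step, all times lie in $[0,\tau_{k+1}]$, as required. For a top step, let $s=\tau_k-t(z)\in[0,s_k]$. The endpoint precedes $\tau_{k+1}$ by $\max\{0,s+m-T\}$. The last $m$ points therefore precede it by at most
$$\max\{m-1,\ s+2m-1-T\}\le s_{k+1}.$$
This proves (S).

**Blocks.** For $v\in\mathbb N_0^2$ let $c_v=4L(v_1-v_2)e_1$ and $t_v=(v_1+v_2)\tau$. Define the *window* and the *domain* of $v$ by
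$$B_v=(c_v+\Lambda_{2L})\times[t_v,t_v+m),\qquad\mathcal D_v=(c_v+\Lambda_{12L})\times[t_v,t_v+\tau+m).$$
The *successors* of $v$ are $v+(1,0)$ and $v+(0,1)$.

For a successor $v'$, we use the regions above with target $y=c_{v'}$ and with time shifted by $t_v$. Then $B_v\subset\mathcal R_0$ and $\mathcal R_{k_*}\subset B_{v'}$. For $z\in\mathcal R_k$ with $k<k_*$, the set $z+\Delta$ and all paths of $z+(0,u)+\Pi_z$ lie in $\mathcal D_v$. Every domain lies in the slab defining $\theta_M$.

Let $\xi$ be the set of points reached from $0$ by $(h+\delta)$-open paths for $\phi$ within that slab. We define the following adapted sets.

- $\mathcal E^v_0$ is the set of points of $B_v$ reached from $\xi\cap\{t=t_v\}$ by an $h$-open path for $\phi_J$. Such a path may have length zero, and it necessarily stays in $\mathcal D_v$.
- For $1\le k\le k_*$, $\mathcal E_k^{v,v'}$ is the set of points of $\mathcal R_k$ reached from $\mathcal E_0^v$ by an $h$-open path for $\phi_J$ within $\mathcal D_v$.

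We also write $\mathcal E_0^{v,v'}=\mathcal E_0^v$.

**Bad blocks.** Define subsets of $\mathbb N_0^2$ as follows.

- $v\in X_0$ if, for some successor $v'$ and some $k<k_*$, the set $\mathcal E_k^{v,v'}$ is rich and none of its points succeeds.
- $v\in X_1$ if $\mathcal D_v$ contains a $J$-rough path with $m$ points.
- $v\in X_j$, for $j\ge2$, if $|\psi_{J+j-1}(z)|>2^{-\gamma(J+j-1)}$ for some $z\in\mathcal D_v$.

We verify (5.2) for large $L$. First, Proposition 6.1 gives
$$\mathbb P(v\in X_0\mid\mathcal F_{t_v})\le2k_*\cdot2\varepsilon_1\le\eta^2 .$$
The event $\{v\in X_0\}$ belongs to $\mathcal F_{t_v+2\tau}$. The set $\xi\cap\{t=t_v\}$ is $\mathcal F_{t_v}$-measurable. Given $\mathcal F_{t_v}$, the event therefore depends only on the later values of $\zeta$ and $W$ within spatial distance $14L$ of $c_v$. So these events are conditionally independent for blocks of the same row $\{v_1+v_2=\text{const}\}$ at mutual distance greater than $10$.

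Let $S$ be a finite set of blocks at mutual distance greater than $10$. At least half of them lie in rows of the same parity. Conditioning on these rows in increasing order gives $\mathbb P(S\subset X_0)\le\eta^{|S|}$.

For $j\ge1$, the event $\{v\in X_j\}$ depends only on $W$ within distance $2^jL$ of $\mathcal D_v$. If $|v-v'|>10\cdot2^j$, then $\mathcal D_v$ and $\mathcal D_{v'}$ are at distance at least $(10\cdot2^j-6)L>2^{j+1}L$. The events in (5.2) are thus independent. Since $|\mathcal D_v|\le CL^{D+1}$, Lemma 5.3 and the Gaussian tail bound give
$$\mathbb P(v\in X_1)\le C/L,\qquad\mathbb P(v\in X_j)\le CL^{D+1}\exp\big(-c\,2^{(J+j)(\alpha-2\gamma)}\big)\quad(j\ge2).$$
For large $L$ these bounds are at most $\eta2^{-bj}$ for all $j\ge1$.

Call $v$ *good* if it belongs to no $X_j$. By Corollary 5.2, with probability at least $1-\varepsilon/2$ an infinite up-right path of good blocks starts at $0$.

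**Propagation.** Suppose that $v$ is good and $\mathcal E_0^v$ is rich, and let $v'$ be a successor. If $\mathcal E_k^{v,v'}$ is rich and $k<k_*$, one of its points succeeds, because $v\notin X_0$. By (S), the set $\mathcal E_{k+1}^{v,v'}$ then contains a path with $m$ points. This path is not $J$-rough, because $v\notin X_1$, so that set is rich by (R). By induction, $\mathcal E_{k_*}^{v,v'}$ is rich.

Each point $w\in\mathcal E_{k_*}^{v,v'}$ lies in $B_{v'}$, and is reached from $\xi\cap\{t=t_v\}$ by an $h$-open path for $\phi_J$ within $\mathcal D_v$. Since $v\notin X_j$ for all $j\ge2$, (5.1) shows that this path is $(h+\delta)$-open for $\phi$. All its points therefore belong to $\xi$, including the one at time $t_{v'}$. Thus $w\in\xi\cap\mathcal E_0^{v'}$. We conclude that $\mathcal E_0^{v'}$ is rich and that $\xi$ meets $B_{v'}$.

**Conclusion.** Apply Lemma 5.4 to the paths of length $m-1$ from $0$, with $\psi'=\psi$, $V=\sum_{j>J}\psi_j$ and $a_t=C2^{-\gamma J}$. One of these paths is $h$-open for $\phi_J$ with probability at least
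$$\theta(h)-CL^{1-\gamma}\log L\ge\theta(h)-\varepsilon/2 ,$$
provided $L$ is large.

Suppose that such a path exists and that an infinite up-right path of good blocks starts at $0$. Then $\mathcal E_0^0$ is rich by (R), and propagation shows that $\xi$ is infinite. By König's lemma there is an infinite $(h+\delta)$-open path for $\phi$ from $0$ within the slab. Hence $\theta_M(h+\delta)\ge\theta(h)-\varepsilon$. ∎

### 7.3 Proof of Theorem 3.1

The function $\theta$ is non-increasing. It is the decreasing limit, as $k\to\infty$, of the probabilities that an $h$-open path of length $k$ starts at $0$. These are continuous in $h$, because the variables $\phi(z)$ have no atoms. So $\theta$ is upper semicontinuous, and hence left-continuous. Theorem 3.2 gives right-continuity.

It remains to show that $h_c$ is finite. Let $X_j=\{z:|\psi_j(z)|>K'2^{-j}\}$, and add the points with $|\zeta(z)|>K'$ to $X_0$. Since $\alpha>2$, these sets satisfy (5.2), for any prescribed $\eta$ and $b$, once $K'$ is large. Outside their union we have $|\phi|\le3K'$.

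For $h>3K'$, all tested points of an open path lie in $\bigcup_jX_j$, and Lemma 5.1 gives $\theta(h)=0$. For $h\le-3K'$, apply Corollary 5.2 to the preimages of the $X_j$ under the map $v\mapsto((v_1-v_2)e_1,\ v_1+v_2)$. This map does not decrease distances and sends up-right paths to paths. Hence $\theta(h)>0$.

Thus $h_c\in\mathbb R$. Since $\theta$ is continuous and vanishes on $(h_c,\infty)$, we obtain $\theta(h_c)=0$. ∎
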